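\documentclass[a4paper]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,bbm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\dx}{\;\mathrm{d}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spb}{s}
\DeclareMathOperator{\id}{id}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{Eventual Domination without Smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gl\"uck and Mugnolo compared two analytic, eventually positive semigroups $(e^{tA})_{t\ge0}$ and $(e^{tB})_{t\ge0}$ which map a Banach lattice into a principal ideal $E_u$. Under further spectral and positivity assumptions they showed that the second one dominates the first one for large times if and only if $\spb(B)>\spb(A)$. We give a necessary and sufficient condition which needs no analyticity, no smoothing, no spectral assumption on $A$ and, on $L^p$-spaces with $p<\infty$, no positivity of $(e^{tA})_{t\ge0}$. If $u$ is the leading eigenvector of $B$, then, apart from one explicit exception, eventual domination amounts to a stability condition together with domination modulo $E_u$.

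For general $u$ this criterion fails, and we prove a substitute in which only $(e^{tA})_{t\ge0}$ is smoothing. We also characterise uniform eventual domination, answer two questions of Gl\"uck and Mugnolo, and treat non-local transport equations and Schr\"odinger operators.
\end{abstract}

\maketitle

\section{Introduction}

Estimates of the form $|e^{tA}f|\le e^{tB}|f|$ have been a standard tool in semigroup theory since the work of Simon \cite{Sim77}. Their validity for all $t\ge0$ can be read off from the generators or from the associated forms \cite{Ouh96}. The theory of eventually positive semigroups \cite{DGK16a,DGK16b} led Gl\"uck and Mugnolo \cite{GM21} to ask when such an estimate holds for large times only.

Their main result \cite[Theorem~3.1]{GM21} concerns two distinct real semigroups on a Banach lattice $E$ with a quasi-interior point $u$. It assumes that both are analytic, that both generators have non-empty peripheral spectrum consisting of poles, and that both semigroups are \emph{smoothing}, i.e., map $E$ into the principal ideal $E_u$ at some time. Moreover, $(e^{tA})_{t\ge0}$ has to be individually eventually positive, and $(e^{tB})_{t\ge0}$ individually eventually strongly positive with respect to $u$. Eventual domination is then equivalent to $\spb(B)>\spb(A)$. In \cite[Remark~3.3]{GM21} the authors ask whether analyticity is needed for the necessity of this inequality, and whether smoothing of $(e^{tB})_{t\ge0}$ is needed for its sufficiency.

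The closest later work is due to Arora and Gl\"uck \cite[Section~3]{AG22}. They give sufficient conditions for individual and uniform eventual domination without analyticity, self-adjointness or positivity of $(e^{tA})_{t\ge0}$. There the dominated semigroup is always smoothing, and the dominating one is either smoothing as well or assumed to satisfy a lower bound that is uniform in time. Spectral consequences of asymptotic domination are studied in \cite[Section~5]{Aro24}.

Smoothing is a severe restriction: on $L^p$ with $p<\infty$ it forces eventual compactness \cite[Corollary~2.5]{DG17}. Yet it cannot simply be deleted \cite[Example~3.4]{GM21}. We show that it can be replaced with a condition which is obviously necessary, namely that $(|e^{tA}f|-e^{tB}f)^+\in E_u$ for each $f\ge0$ and all large $t$. Our results are as follows.
\begin{itemize}
\item Theorem~\ref{thm:main} characterises eventual domination with no smoothing of either semigroup. Here $u$ is the leading eigenvector of $B$, which is no restriction in the setting of \cite{GM21}. For other $u$ the criterion is false (Example~\ref{ex:drift}).
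\item Theorem~\ref{thm:necessity} and Example~\ref{ex:analytic} settle the first question. Without analyticity, distinct semigroups can have the same spectral bound while one eventually dominates the other, but then they coincide for large times.
\item Theorem~\ref{thm:general-u} settles the second question: smoothing of $(e^{tB})_{t\ge0}$ is not needed. On $L^p$ with $p<\infty$ it requires no spectral assumption at all, provided that $\spb(B)$ is replaced with a local growth rate.
\item Theorem~\ref{thm:uniform} characterises uniform eventual domination without smoothing or self-adjointness.
\end{itemize}

Several ingredients have a history. Baire's theorem was used to make individual eventual properties uniform by Arora and Gl\"uck \cite{AG23} and by Arnold \cite{Arn26}. Inequalities between two norms such as \eqref{eq:DF} below, and their spectral consequences, go back to \cite{DF37,IM50}. Our exceptional case is the one from Wielandt's lemma on matrices \cite{Wie50}; for related results on positive dominating semigroups and operators see \cite{AB92,RW97}. The local growth rate is modelled on the convergence parameter of a non-negative matrix \cite{VJ67}.

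\subsection*{Organisation of the article}
Section~\ref{sec:examples} presents two situations which lie outside the existing theorems. Section~\ref{sec:main} contains the main results, their proofs and three counterexamples. In Section~\ref{sec:applications} we return to concrete equations.

\section{Two motivating examples}\label{sec:examples}

\subsection{Two jump processes}\label{subsec:jump}
On $L^2(0,1)$ let $Pf=(\int_0^1f)\one$, and let $K$ be the integral operator whose kernel equals $5$ on $(0,\frac1{10})^2$ and $0$ elsewhere. Put $B=P-\id$ and $A=K-\mu\id$. Then $\spb(B)=0$ and $\spb(A)=\frac12-\mu$. Since $K^2=\frac12K$,
\[
e^{tB}=e^{-t}\id+(1-e^{-t})P,\qquad e^{tA}=e^{-\mu t}\big(\id+2(e^{t/2}-1)K\big).
\]
Both semigroups consist of invertible operators, so neither is smoothing. For $\mu=1$ and $t>0$ one finds that $e^{tA}\le e^{tB}$ precisely when $t\ge2\log9$. For $\frac12<\mu<1$ we still have $\spb(B)>\spb(A)$, but $e^{tA}f-e^{tB}f$ is unbounded above whenever $f\ge0$ is unbounded and $t>0$. So a second obstruction appears, and it is visible modulo $L^\infty$. Theorem~\ref{thm:main} says that there is no third one.

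\subsection{Free and confined diffusion}
On $L^2(\R^d)$ let $B=\Delta$ and $A=\Delta-|x|^4-W$, where $W$ is real and bounded. If $|x|^4+W$ is negative on a set of positive measure, then domination for all times fails. The semigroup generated by $A$ produces functions which decay faster than every Gaussian, so one may hope for domination at large times. But $B$ has no eigenvalues, and its semigroup is not smoothing. We shall see in Subsection~\ref{subsec:schroedinger} that eventual domination nevertheless holds if and only if $\spb(A)<0$.

\section{A characterisation of eventual domination}\label{sec:main}

\subsection{Setting the stage}

\subsubsection*{Banach lattices}
Let $E\ne\{0\}$ be a complex Banach lattice; see \cite{MN91} for the general theory. For $w>0$ the principal ideal $E_w$ carries the gauge norm $\norm f_w=\inf\{c\ge0:|f|\le cw\}$. It can be identified with a space $C(K)$ in such a way that $w=\one$. We write $f\gg_w0$ if $f\ge cw$ for some $c>0$. The vector $w$ is \emph{quasi-interior} if $E_w$ is dense; then $f\wedge kw\to f$ as $k\to\infty$ for all $f\ge0$.

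Recall that $|f|=\sup_\vartheta\re(e^{i\vartheta}f)$. The representation of principal ideals shows that every $f\in E$ can be \emph{truncated} at a given $p\ge0$:
\[
f=y+z,\qquad |y|=|f|\wedge p,\qquad |z|=(|f|-p)^+.
\]
We write $w\otimes\varphi$ for the operator $f\mapsto\langle\varphi,f\rangle w$, and $\norm R_w$ for the norm of an operator $R$ on $E_w$.

\subsubsection*{Eventual positivity}
The phrase ``for large $t$'' means ``for all $t$ beyond a time which may depend on the vectors involved''. A semigroup is \emph{individually eventually positive} if the orbit of each $f\ge0$ is positive for large $t$.

\emph{Throughout this section, $u$ is a quasi-interior point, $S_t=e^{tA}$ and $T_t=e^{tB}$ are real $C_0$-semigroups on $E$, and $T$ is individually eventually strongly positive with respect to $u$.} The last condition means that, for each $f>0$, we have $T_tf\gg_u0$ for large $t$.

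We often use that $f\le g$ implies $T_tf\le T_tg$ for large $t$. For instance, $T_sf\ge cu$ implies $T_{t+s}f\ge cT_tu$ for large $t$. We also need three known results.
\begin{enumerate}[(F1)]
\item If $(e^{tG})_{t\ge0}$ is individually eventually positive and $\re\mu>\spb(G)$, then $\Res(\mu,G)f=\int_0^\infty e^{-\mu t}e^{tG}f\dx t$ as an improper integral for all $f\in E$ \cite[Proposition~7.1]{DGK16a}.
\item If $\spb(B)$ is a pole of the resolvent, then the pole is simple and its spectral projection is $P=v\otimes\varphi$, where $v\gg_u0$ and $\varphi$ is strictly positive; see \cite[Theorem~5.1]{DG17} and \cite[Corollary~3.3]{DGK16b}.
\item If $E$ has order continuous norm, as $L^p$ does for $p<\infty$, then the embedding $E_u\to E$ is weakly compact and maps weakly null sequences to norm null sequences. Moreover, $S_{t_0}E\subseteq E_u$ then implies that $S$ is eventually compact; see \cite[Lemma~2.1, its proof, and Corollary~2.5]{DG17}.
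\end{enumerate}

\subsubsection*{Domination}
We say that $T$ \emph{individually eventually dominates} $S$ if, for each $f\ge0$, we have $|S_tf|\le T_tf$ for large $t$. Then $|S_tf|\le T_t|f|$ for large $t$ whenever $f$ is real. We say that $T$ \emph{eventually dominates $S$ modulo $E_u$} if, for each $f\ge0$,
\[
(|S_tf|-T_tf)^+\in E_u\qquad\text{for large }t.
\]
No bound on the gauge norm of this vector is required.

A \emph{sign change} is a real operator $U$ with $U^2=\id$ and $|Uf|=|f|$ for all $f$. On $L^p$ this is multiplication by a function with values $\pm1$. We call $S$ and $T$ \emph{eventually conjugate} if there is a sign change $U$ with $S_t=UT_tU$ for large $t$. In this case $T$ clearly dominates $S$ individually eventually.

If $S$ is individually eventually positive, then eventual conjugacy simply means that $S_t=T_t$ for large $t$. Indeed, $P_\pm=\frac12(\id\pm U)$ are band projections. If both were non-zero and $0<f\in P_+E$, then $P_-S_tf=-P_-T_tf<0$ for large $t$.

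\subsubsection*{The local growth rate}
We set
\[
\gamma(B):=\inf_{0<\psi\in E'}\ \limsup_{t\to\infty}\frac1t\log\langle\psi,T_tu\rangle .
\]
If $\tau>0$ and $0<g\in E_u$, then
\begin{equation}\label{eq:subeigenvector}
T_\tau g\ge e^{\lambda\tau}g\quad\Longrightarrow\quad\gamma(B)\ge\lambda .
\end{equation}
Indeed, $T_{t+\tau}g\ge e^{\lambda\tau}T_tg$ for large $t$. So for a fixed large $t$ and all $n$ we have $\norm g_uT_{t+n\tau}u\ge T_{t+n\tau}g\ge e^{\lambda n\tau}T_tg$, and $T_tg\gg_u0$. Taking $g=u$ shows that $\gamma(B)$ is finite.

\subsubsection*{Two elementary facts}
If $0\le a<b$, then the intervals $[ka,kb]$, $k\in\mathbb N$, cover a half-line. Secondly, let $x\ge0$ be a locally bounded function on a half-line, and let $\tau>0$ and $0\le\theta<1$. Then
\begin{equation}\label{eq:recursion}
x(s+\tau)\le\theta x(s)+y(s)\ \text{ for large }s
\quad\Longrightarrow\quad
\limsup_{s\to\infty}x(s)\le\frac{\limsup_{s\to\infty}y(s)}{1-\theta}.
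\end{equation}

\subsection{Individual eventual domination}

Here is our main result.

\begin{theorem}\label{thm:main}
Let $S$ and $T$ be as above and not eventually conjugate. Assume the following:
\begin{itemize}
\item \emph{Dominating semigroup:} $Bu=\spb(B)u$, and $(e^{-t\spb(B)}T_t)_{t\ge0}$ is bounded.
\item \emph{Dominated semigroup:} $E$ has order continuous norm, or $S$ is individually eventually positive.
\end{itemize}
Then the following assertions are equivalent:
\begin{enumerate}[\upshape (i)]
\item $T$ individually eventually dominates $S$.
\item For each $0\ne f\in E$ there is $c>0$ such that $T_t|f|-|S_tf|\ge ce^{t\spb(B)}u$ for large $t$.
\item $T$ eventually dominates $S$ modulo $E_u$, and $e^{-t\spb(B)}S_t\to0$ strongly.
\end{enumerate}
If $\spb(B)$ is a pole of the resolvent of $B$, they are also equivalent to:
\begin{enumerate}[\upshape (i)]\setcounter{enumi}{3}
\item $T$ eventually dominates $S$ modulo $E_u$, and $\spb(B)>\spb(A)$.
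\end{enumerate}
If $E$ has order continuous norm, they are also equivalent to:
\begin{enumerate}[\upshape (i)]\setcounter{enumi}{4}
\item $T$ eventually dominates $S$ modulo $E_u$, and $A$ has no eigenvalue $\lambda$ with $\re\lambda\ge\spb(B)$.
\end{enumerate}
The implication {\upshape (iii)}$\Rightarrow${\upshape (ii)} does not need the second assumption.
\end{theorem}

\begin{remark}
Under the assumptions of \cite[Theorem~3.1]{GM21}, $\spb(B)$ is a pole by \cite[Theorem~7.6]{DGK16a}. The eigenvector $v$ from (F2) lies in $E_u$ by smoothing, so we may replace $u$ with $v$. Smoothing of $T$ then makes every rescaled orbit bounded, and smoothing of $S$ gives domination modulo $E_u$. Finally, analytic semigroups which agree for large times are equal. Hence that theorem is a special case of Theorem~\ref{thm:main}. In the same way, (iii)$\Rightarrow$(ii) contains \cite[Theorem~3.1]{AG22}.
\end{remark}

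We prepare the proof with five lemmas. Part~(a) of the first one is due to Arnold \cite[Corollary~2.2]{Arn26}, and the averaging in part~(b) also appears in the final remark of that paper.

\begin{lemma}\label{lem:interval}
Let $S$ be individually eventually positive and $w>0$.
\begin{enumerate}[\upshape (a)]
\item There are $n,C>0$ such that $|S_tg|\le C\norm g_wS_tw$ for all $g\in E_w$ and $t\ge n$.
\item If $\spb(A)<0$ and $\norm{S_rw}_w$ is bounded for $r$ in an interval $[a,b]$ with $a<b$, then $S_tw\to0$ in $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The closed sets $\{g\in(E_w)_+:S_tg\ge0\text{ for all }t\ge n\}$ cover $(E_w)_+$. By Baire's theorem one of them contains an order interval $[g_0-\varepsilon w,g_0+\varepsilon w]$. Thus $\varepsilon|S_tg|\le\norm g_wS_tg_0$ for real $g$ and $t\ge n$, and $S_tg_0\le\norm{g_0}_wS_tw$ for large $t$. For complex $g$ apply this to $\re(e^{i\vartheta}g)$.

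(b) By (a) we have $0\le S_tw=S_sS_{t-s}w\le C'S_sw$ for large $t$ and all $s\in[t-b,t-a]$. Integrate over $s$ and use that $\int_0^\infty S_sw\dx s$ converges by (F1).
\end{proof}

\begin{lemma}\label{lem:baire}
Let $v$ be a quasi-interior fixed vector of $T$. Let $N(t)\in[0,\infty]$ be the least constant such that
\[
|S_tg|\le T_t|g|+N(t)\norm g\,v\qquad\text{for all }g\in E.
\]
\begin{enumerate}[\upshape (a)]
\item There are $t_*,C_0>0$ such that $T_th\le T_tg+C_0\norm g\,v$ whenever $0\le h\le g$ and $t\ge t_*$.
\item If $T$ individually eventually dominates $S$, then $N$ is bounded on a half-line.
\item If $T$ eventually dominates $S$ modulo $E_v$, then every half-line contains an interval of positive length on which $N$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
If countably many closed sets cover $E_+$, then one of them has interior points relative to $E_+$. Since $(E_v)_+$ is dense in $E_+$, this set contains $\{f_0+g:g\ge0,\ \norm g\le\varepsilon\}$ for some $\varepsilon>0$ and some $0\le f_0\in E_v$.

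(a) Apply this to the sets $\{f\ge0:T_tf\ge0\text{ for all }t\ge n\}$. We obtain a time $t_*$ such that $T_tg\ge-T_tf_0\ge-\norm{f_0}_vv$ for all $t\ge t_*$ and all $g\ge0$ with $\norm g\le\varepsilon$. Hence $T_tg\ge-C_0\norm gv$ for all $g\ge0$. Now replace $g$ with $g-h$.

(b), (c) Consider the closed sets $\{f\ge0:|S_tf|\le T_tf+nv\text{ for all }t\in I\}$ with $n\in\mathbb N$ and $I\subseteq[t_*,\infty)$. In (b), let $I$ run through the half-lines with integer end point. In (c), let $I$ run through the compact intervals of positive length with rational end points in the given half-line. These sets cover $E_+$; in (c) this follows, for each fixed $f$, from Baire's theorem in the variable $t$. So there are $I$, $n$, $f_0$, $\varepsilon$ such that
\[
|S_tg|\le|S_t(f_0+g)|+|S_tf_0|\le T_tg+2T_tf_0+2nv
\]
for $t\in I$, $g\ge0$ and $\norm g\le\varepsilon$. By (a), $T_tf_0$ is bounded above by a fixed multiple of $v$. Thus $|S_tg|\le T_tg+C\norm gv$ for all $g\ge0$ and $t\in I$. For $g\in E$ and $h=\re(e^{i\vartheta}g)$ we apply this to $h^\pm$ and use (a) to get
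\[
S_th\le T_t|h|+2C\norm gv\le T_t|g|+(2C+C_0)\norm gv .
\]
It remains to take the supremum over $\vartheta$.
\end{proof}

\begin{lemma}\label{lem:rigidity}
Let $T$ individually eventually dominate $S$. Each of the following conditions implies that $S$ and $T$ are eventually conjugate.
\begin{enumerate}[\upshape (a)]
\item $S$ has a real fixed vector $w\ne0$ such that $|w|$ is fixed by $T$.
\item $A$ has an eigenvector $w\in E_u$ for an eigenvalue $\lambda$ with $\re\lambda\ge\gamma(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The vector $v=|w|$ satisfies $v\gg_u0$, so it is quasi-interior. In $E_v=C(K)$ the function $w$ has values $\pm1$, and multiplication by it extends to a sign change $U$ on $E$. The semigroup $\tilde S_t=US_tU$ fixes $v$. If $0\le g\le v$, then for large $t$
\[
\tilde S_tg\le T_tg\qquad\text{and}\qquad\tilde S_t(v-g)\le T_t(v-g).
\]
In the sum of these inequalities both sides equal $v$, so $\tilde S_tg=T_tg$ for large $t$. Hence $E_v$ is the union of the closed subspaces $\{g:\tilde S_tg=T_tg\text{ for all }t\ge n\}$. One of them equals $E_v$ by Baire's theorem, and $E_v$ is dense in $E$.

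(b) We may assume that $\gamma(B)=0$. Write $\lambda=\alpha+i\beta$ and $G=\{t>0:e^{i\beta t}=1\}$. Let $\vartheta$ be such that $x=\re(e^{i\vartheta}w)\ne0$. Then $S_sx=e^{\alpha s}x$ for $s\in G$, so $T_s|x|\ge e^{\alpha s}|x|\ge|x|$ for large $s\in G$.

Suppose that $k=T_s|x|-|x|\neq0$ for one such $s$. For a large $t\in G$ we have $T_tk\gg_u0$, and hence $T_{t+s}|x|=T_t|x|+T_tk\ge(1+c)|x|$ with $c>0$. By \eqref{eq:subeigenvector} this contradicts $\gamma(B)=0$. So $T_s|x|=|x|$ for large $s\in G$, and therefore $\alpha=0$ and $|x|\gg_u0$.

Now choose $\vartheta$ such that $\re(e^{i\vartheta}w)\in E_u=C(K)$ vanishes at some point of $K$. By what we have shown, it vanishes identically. Thus $w$ is a multiple of a real vector, so $\lambda=0$ and $G=(0,\infty)$. Hence (a) applies.
\end{proof}

\begin{lemma}\label{lem:decrease}
Let $T$ individually eventually dominate $S$, and let $v>0$ be fixed by $T$. If $S$ is individually eventually positive and not eventually conjugate to $T$, then there are $\tau>0$ and $c\in(0,1)$ such that
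\[
0\le S_{t+\tau}v\le S_tv-cS_tu\qquad\text{for large }t.
\]
\end{lemma}

\begin{proof}
We have $0\le S_sv\le v$ for large $s$. If equality $S_sv=v$ held for large $s$, it would hold for all $s$, which Lemma~\ref{lem:rigidity}(a) excludes. So $0\le S_sv<v$ for some $s$. For a large $r$ we obtain $S_{r+s}v\le T_rS_sv=v-T_r(v-S_sv)\le v-cu$ with some $c\in(0,1)$. Put $\tau=r+s$ and use the eventual positivity of $S$.
\end{proof}

\begin{lemma}\label{lem:pole}
Let $\spb(B)=0$ be a pole with spectral projection $P=v\otimes\varphi$, and let $T$ individually eventually dominate $S$. If $\sup_{|g|\le v}\norm{S_tg}\to0$ as $t\to\infty$, then $\spb(A)<0$.
\end{lemma}

\begin{proof}
Assume that $\spb(A)\ge0$. Boundary points of the spectrum are approximate eigenvalues. So there are unit vectors $g_k\in D(A)$ and numbers $\lambda_k$ with $\re\lambda_k\to\spb(A)$ and $(\lambda_k-A)g_k\to0$. Then $S_tg_k-e^{\lambda_kt}g_k\to0$, and thus $(|g_k|-|S_tg_k|)^+\to0$, locally uniformly in $t$.

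By Lemma~\ref{lem:baire}(b) there are $n,C$ such that $|S_tg_k|\le T_t|g_k|+Cv$ for all $k$ and all $t\ge n$. In particular the right-hand side is positive. Fix $\mu,L>0$ and integrate against $\mu e^{-\mu(t-n)}$ over $[n,n+L]$. By (F1),
\[
(1-e^{-\mu L})|g_k|\le\mu\Res(\mu,B)T_n|g_k|+Cv+r_k,\qquad\text{where }\norm{r_k}\to0 .
\]
With $C'=C+\norm\varphi$ it follows that
\[
\limsup_{k\to\infty}\norm{(|g_k|-C'v)^+}\le e^{-\mu L}+\norm{\mu\Res(\mu,B)T_n-P}.
\]
The right-hand side tends to $0$ if we let first $L\to\infty$ and then $\mu\downarrow0$. Truncating $g_k$ at $C'v$ now gives $1\le\liminf_k\norm{S_tg_k}\le C'\sup_{|g|\le v}\norm{S_tg}$ for every $t$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After rescaling, $\spb(B)=0$. Then $T$ is bounded, $T_tu=u$ and $\gamma(B)=0$. We use $N$, $t_*$ and $C_0$ from Lemma~\ref{lem:baire} with $v=u$. Clearly (ii) implies (i). Each of the five assertions implies domination modulo $E_u$, so we assume this property throughout.

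\emph{Step 1: after increasing $t_*$, there are $\theta\in(0,1)$ and $C_1>0$ such that}
\begin{equation}\label{eq:contraction}
T_tk\le(\theta\norm k_u+C_1\norm k)\,u\qquad(0\le k\in E_u,\ t\ge t_*).
\end{equation}
Endow $[0,u]$ with the complete metric inherited from $E$. The closed sets
\[
H_n=\{h\in[0,u]:T_th\ge u/n\text{ and }T_t(u-h)\ge0\text{ for all }t\ge n\},\qquad n\ge2,
\]
cover $[0,u]\setminus\{0\}$, because $T_sh\ge cu$ implies $T_{t+s}h\ge cu$ for large $t$. As $\{0\}$ is nowhere dense, some $H_n$ contains all points of $[0,u]$ within distance $\delta>0$ of some $h_0\in[0,u]$.

Let $k\in[0,u]$ with $\norm k\le\delta$. Then $h_0-k\wedge h_0$ and $h_0+(k-h_0)^+$ belong to $H_n$. For $t\ge n$ we therefore have
\[
T_t(h_0-k\wedge h_0)\ge u/n\qquad\text{and}\qquad T_t\big(u-h_0-(k-h_0)^+\big)\ge0 .
\]
Adding these gives $T_tk\le\theta u$ with $\theta=1-1/n$. For general $k>0$ divide by $\max\{\norm k_u,\norm k/\delta\}$ to obtain \eqref{eq:contraction}.

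\emph{Step 2: estimates for $S$.} Let $s,t\ge t_*$ be such that $N(s)$ and $N(t)$ are finite. By \eqref{eq:contraction}, $S_t$ leaves $E_u$ invariant and
\begin{equation}\label{eq:DF}
\norm{S_tz}_u\le\theta\norm z_u+(C_1+N(t))\norm z\qquad(z\in E_u).
\end{equation}
Let $\norm g\le1$. By Lemma~\ref{lem:baire}(a) the vector $p=T_s|g|+C_0u$ is positive, and its norm is bounded by a constant $M$ independent of $s$ and $g$. Truncate $S_sg=y+z$ at $p$. Then $\norm z_u\le N(s)$ and $\norm z\le\norm{S_s}$. Again by Lemma~\ref{lem:baire}(a),
\[
|S_ty|\le T_t|y|+N(t)Mu\le T_{t+s}|g|+\big(C_0+C_0M+N(t)M\big)u .
\]
We can estimate $\norm{S_tz}_u$ either by $\norm{S_t}_uN(s)$ or by \eqref{eq:DF}. So there is a constant $C_2$ such that
\begin{align}
N(t+s)&\le C_2(1+N(t))+\norm{S_t}_uN(s),\label{eq:N1}\\
N(t+s)&\le C_2(1+N(t))+\theta N(s)+(C_1+N(t))\norm{S_s}.\label{eq:N2}
\end{align}
By Lemma~\ref{lem:baire}(c), $N$ is bounded on an interval $[a,b]\subseteq[t_*,\infty)$ with $a<b$. By \eqref{eq:N2} it is bounded on each $[ka,kb]$. Hence $N(t)$ and $\norm{S_t}_u$ are locally bounded on a half-line. We fix a time $\tau\ge t_*$ in this half-line.

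\emph{Step 3: {\upshape (iii)} implies {\upshape (ii)}.} Under (iii) the semigroup $S$ is bounded. So \eqref{eq:N2} and \eqref{eq:recursion} show that $N(t)\le N_0$ for large $t$, with a constant $N_0$. Moreover, \eqref{eq:DF} with $t=\tau$ and $z=S_sy$, together with \eqref{eq:recursion}, gives $\norm{S_sy}_u\to0$ for each $y\in E_u$.

Let $f\ne0$ and choose $c>0$ such that $T_t(|f|\wedge u)\ge3cu$ for large $t$. Truncate $f=y+z$ at $ku$, where $k\ge1$ is so large that $N_0\norm z\le c$. For large $t$ we have
\[
T_t|y|\ge3cu,\qquad|S_ty|\le cu,\qquad|S_tz|\le T_t|z|+cu .
\]
Since $|f|=|y|+|z|$, this yields $T_t|f|-|S_tf|\ge cu$.

\emph{Step 4: a sufficient condition.} Suppose that
\begin{equation}\label{eq:star}
\norm{S_t}_u\to0\qquad\text{as }t\to\infty .
\end{equation}
Using \eqref{eq:N1} for a large $t$ with $\norm{S_t}_u<1$, we see from \eqref{eq:recursion} that $N$ is bounded on a half-line. Hence $S$ is bounded. It converges to $0$ on the dense subspace $E_u$, so (iii) holds, and thus also (ii), (i) and (v). If $0$ is a pole, then $v$ in (F2) is a multiple of $u$, and Lemma~\ref{lem:pole} gives (iv). It remains to deduce \eqref{eq:star} from each of the relevant assertions.

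\emph{Step 5: $S$ is individually eventually positive.} Each of (i), (iii) and (iv) implies that $S_tu\to0$ in $E$. For (iii) this is trivial, for (iv) it is Lemma~\ref{lem:interval}(b), and for (i) it follows from Lemma~\ref{lem:decrease} with $v=u$. By \eqref{eq:DF} and \eqref{eq:recursion} we get $\norm{S_tu}_u\to0$, and Lemma~\ref{lem:interval}(a) yields \eqref{eq:star}.

\emph{Step 6: $E$ has order continuous norm.} Each of (i), (iii), (iv) and (v) implies that $A$ has no eigenvector in $E_u$ for an eigenvalue with non-negative real part. For (i) this is Lemma~\ref{lem:rigidity}(b), and the other cases are obvious. To prove \eqref{eq:star} it suffices to show that $S_\tau$ has spectral radius less than $1$ on $E_u$.

Otherwise there are $\zeta$ with $|\zeta|\ge1$ and $g_k\in E_u$ with $\norm{g_k}_u=1$ and $\norm{S_\tau g_k-\zeta g_k}_u\to0$. By (F3) we may assume that $(g_k)$ converges weakly in $E$ to some $g\in E_u$, and then $S_\tau g=\zeta g$. Write $\zeta=e^{\lambda\tau}$. The function $s\mapsto e^{-\lambda s}S_sg$ is $\tau$-periodic, continuous in $E$ and bounded in $E_u$. Its $j$-th Fourier coefficient belongs to $E_u\cap\ker(\lambda+2\pi ij/\tau-A)=\{0\}$. Hence $g=0$.

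Identify $E_u$ with $C(K)$ and fix $x\in K$. By \eqref{eq:DF} and the Hahn--Banach theorem, the functional $z\mapsto(S_\tau z)(x)$ is the sum of a measure $\nu_x$ on $K$ with $\norm{\nu_x}\le\theta$ and of the restriction of an element of $E'$. Put $\rho(x)=\limsup_k|g_k(x)|\le1$. Since $g_k\to0$ weakly in $E$, Fatou's lemma gives
\[
\rho(x)\le\limsup_{k\to\infty}|(S_\tau g_k)(x)|\le\int_K\rho\dx|\nu_x|\le\theta\sup_K\rho .
\]
Thus $\rho=0$. So $g_k\to0$ weakly in $C(K)$, and $\norm{g_k}\to0$ by (F3). Now \eqref{eq:DF} gives $1\le|\zeta|=\lim_k\norm{S_\tau g_k}_u\le\theta$, a contradiction.
\end{proof}

The next example answers the first question of \cite[Remark~3.3]{GM21}. It explains why ``distinct'' has to be strengthened once analyticity is given up.

\begin{example}\label{ex:analytic}
Let $E=L^2(0,1)$, $u=\one$, and let $P$ be as in Subsection~\ref{subsec:jump}. Use a real unitary operator to transfer the nilpotent shift semigroup from $L^2(0,1)$ to $\ker P$, and call the result $(L_t)_{t\ge0}$. The semigroups $T_t=P+L_t(\id-P)$ and $S_t=P+L_{2t}(\id-P)$ are distinct, and both equal $P$ for $t\ge1$. They satisfy the assumptions of \cite[Theorem~3.1]{GM21} with eventual norm continuity in place of analyticity. Each eventually dominates the other, although $\spb(A)=\spb(B)=0$.
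\end{example}

The second assumption of Theorem~\ref{thm:main} cannot be dropped from (i)$\Rightarrow$(iv).

\begin{example}
On the space $E=c$ of convergent sequences let $u=\one$ and $B=\one\otimes\varphi-\id$, where $\langle\varphi,f\rangle=\sum_{n\ge1}2^{-n}f_n$. Obtain $S$ by transferring the diagonal semigroup $(e^{-t/n})_{n\ge1}$ from $c_0$ to $c$ with a real isomorphism. Then $S_t\to0$ strongly, so $T$ individually eventually dominates $S$. The semigroups are not eventually conjugate and $\spb(B)$ is a pole, but $\spb(A)=\spb(B)=0$.
\end{example}

One would like Theorem~\ref{thm:main} to hold for every $u$ with respect to which $T$ is eventually strongly positive. This is false, even for positive semigroups with a spectral gap.

\begin{example}\label{ex:drift}
On $E=L^1(0,\infty)$ let $B_0$ generate the damped shift $(R_tf)(x)=e^{-t}f(x-t)\one_{\{x>t\}}$. With $w(x)=e^{-2x}$ put
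\[
B=B_0+w\otimes\psi_B,\quad\langle\psi_B,f\rangle=2\int_0^\infty f,\qquad
A=B_0+w\otimes\psi_A,\quad\langle\psi_A,f\rangle=5\int_2^\infty f .
\]
Both semigroups are positive, and $T$ preserves the integral. By Duhamel's formula,
\[
(T_tf)(x)=(R_tf)(x)+w(x)\int_0^{\min\{t,x\}}e^s\langle\psi_B,T_{t-s}f\rangle\dx s,
\]
and likewise for $S$. Hence $T$ is eventually strongly positive with respect to $u(x)=\min\{x,1\}e^{-2x}$, and $S_tf-T_tf\in E_u$ for all $f$ and $t$. Moreover, $T_t\to v\otimes\psi_B$ in operator norm, where $v(x)=e^{-x}-e^{-2x}$. So $\spb(B)=0$ is a pole.

A number $\lambda$ with $\re\lambda>-1$ lies in $\sigma(A)$ only if $\langle\psi_A,\Res(\lambda,B_0)w\rangle=1$. The modulus of this expression is at most its value at $\re\lambda$, which is continuous and decreasing in $\re\lambda$. At $0$ it equals $\langle\psi_A,v\rangle<5e^{-2}<1$. Thus $\spb(A)<0$, and assertion (iv) holds.

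However, for $f=\one_{(2,3)}$ we have $\langle\psi_A,S_rf\rangle\ge5e^{-r}$. So for all $x>t>0$,
\[
(S_tf-T_tf)(x)\ge e^tw(x)\int_0^te^{-r}(5e^{-r}-2)\dx r>0 ,
\]
and assertion (i) fails.
\end{example}

\subsection{Arbitrary quasi-interior points}

We now drop the assumptions that $u$ is an eigenvector and that the rescaled semigroup is bounded. For eventually positive $S$, one half of Theorem~\ref{thm:main} survives.

\begin{theorem}\label{thm:necessity}
Let $\spb(B)$ be a pole of the resolvent of $B$. Let $S$ be individually eventually positive and individually eventually dominated by $T$. Then $\spb(B)>\spb(A)$, or $S_t=T_t$ for large $t$.
\end{theorem}

\begin{proof}
Let $\spb(B)=0$, let $P=v\otimes\varphi$ be as in (F2), and assume that the second alternative fails. For $g\ge0$ put $q(g)=\limsup_t\langle\varphi,S_tg\rangle$. The map $q$ is monotone and sublinear, and $q(g)\le\langle\varphi,g\rangle$ by domination.

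By Lemma~\ref{lem:decrease}, the series $\sum_n\langle\varphi,S_{t+n\tau}u\rangle$ converges for large $t$. As $q(u)=q(S_ru)\le\langle\varphi,S_ru\rangle$ for large $r$, we get $q(u)=0$. Hence $q(v)\le\langle\varphi,(v-ku)^+\rangle$ for all $k$, so $q(v)=0$.

Take $n$ and $C$ from Lemma~\ref{lem:interval}(a) with $w=v$, where $n$ is so large that $0\le S_rv\le v$ for $r\ge n$. Then $S_Lv\le CS_rv$ whenever $n\le r\le L-n$. Fix $s\ge n$ and choose $t_1$ such that $S_{t+s}v\le T_tS_sv$ for $t\ge t_1$. Thus $S_Lv\le CT_tS_sv$ for $t_1\le t\le L-n-s$. Integration against $\mu e^{-\mu(t-t_1)}$ gives, for $\mu>0$ and large $L$,
\[
0\le\big(1-e^{-\mu(L-n-s-t_1)}\big)S_Lv\le C\mu\Res(\mu,B)T_{t_1}S_sv .
\]
Letting $L\to\infty$ and then $\mu\downarrow0$, we obtain $\limsup_L\norm{S_Lv}\le C\langle\varphi,S_sv\rangle\norm v$. Since $q(v)=0$, it follows that $S_Lv\to0$. Now Lemmas~\ref{lem:interval}(a) and~\ref{lem:pole} show that $\spb(A)<0$.
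\end{proof}

For the converse, Example~\ref{ex:drift} shows that we must ask more of $S$ than domination modulo $E_u$. Smoothing of $S$ alone is enough, which answers the second question of \cite[Remark~3.3]{GM21}.

\begin{theorem}\label{thm:general-u}
Let $S$ and $T$ be not eventually conjugate, and let $S_{t_0}E\subseteq E_u$ for some $t_0\ge0$. Assume one of the following:
\begin{enumerate}[\upshape (a)]
\item $E$ has order continuous norm.
\item $S$ is individually eventually positive, and $\spb(B)$ is a pole of the resolvent of $B$.
\end{enumerate}
Then the following assertions are equivalent:
\begin{enumerate}[\upshape (i)]
\item $T$ individually eventually dominates $S$.
\item For each $0\ne f\in E$ we have $T_t|f|-|S_tf|\gg_u0$ for large $t$.
\item $\gamma(B)>\spb(A)$.
\end{enumerate}
\end{theorem}

The proof rests on the next proposition, which does not involve $S$. It turns lower bounds tested against functionals into a lower bound in the order of $E$, and it identifies $\gamma(B)$ in the usual situations.

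\begin{prop}\label{prop:gamma}
\begin{enumerate}[\upshape (a)]
\item If $\lambda<\gamma(B)$ and $f>0$, then $T_tf\ge e^{\lambda t}u$ for large $t$.
\item We have $\gamma(B)=\spb(B)$ if $\spb(B)$ is a pole of the resolvent, and also if $E$ is an $L^2$-space and $B$ is self-adjoint.
\end{enumerate}
\end{prop}

\begin{proof}
(a) For suitable $s$ and $c>0$ we have $T_{t+s}f\ge cT_tu$ for large $t$, and constants can be absorbed by increasing $\lambda$. After rescaling it therefore suffices to show the following: if $\gamma(B)>0$, then there is $c>0$ such that $T_tu\ge cu$ for large $t$.

Choose $a>0$ with $T_su\ge0$ for $s\ge a$, and let $\mathcal C$ be the convex hull of $\{0\}\cup\{T_su:s\ge a\}$. Then $\mathcal C-E_+$ is dense in the real part of $E$. Otherwise, some non-zero real functional $\psi$ would be bounded above on this convex set. It would be positive and bounded on the orbit of $u$, contrary to $\gamma(B)>0$.

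So there are $m_k\in\mathcal C$ with $\norm{(u-m_k/k)^+}\le2^{-k-1}\norm u$ for $k\ge1$. The vector
\[
h=\Big(u-\sum_{k\ge1}(u-m_k/k)^+\Big)^+
\]
is non-zero and satisfies $kh\le m_k$ for all $k$. Choose $r$ and $k$ with $kT_rh\ge u$. Then $T_{t+r}m_k\ge T_tu$ for large $t$. In other words, there are finitely many $p_j,s_j>0$ with $\sum_jp_j\le1$ and
\[
\sum_jp_jT_{t+s_j}u\ge T_tu\qquad\text{for large }t.
\]
Put $g=\sum_jp_j\int_0^{s_j}T_su\dx s$. For large $t$ we have $T_tg>0$ and
\[
\frac{\mathrm d}{\mathrm dt}T_tg=\sum_jp_j(T_{t+s_j}u-T_tu)\ge0 .
\]
So the orbit of $g$ is eventually strongly positive and eventually increasing. Hence there is $c>0$ with $T_tg\ge cu$ for large $t$.

It remains to compare the orbits of $g$ and $u$. The closed sets
\[
\{\sigma\ge0:T_{t+\sigma}u\ge n^{-1}T_tu\text{ for all }t\ge n\},\qquad n\in\mathbb N,\ n\ge a,
\]
cover a half-line, so one of them contains an interval $[\alpha,\beta]$ with $\alpha<\beta$. By iteration, $T_{t+\sigma}u\ge n^{-l}T_tu$ for $t\ge n$, $l\in\mathbb N$ and $\sigma\in[l\alpha,l\beta]$. Choose $l$ with $l(\beta-\alpha)\ge L:=\max_js_j$. Then $T_{t+s}u\le n^lT_{t+l\beta}u$ for all $s\in[0,L]$ and $t\ge n$. Consequently $cu\le T_tg\le Ln^lT_{t+l\beta}u$ for large $t$.

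(b) Let $\spb(B)=0$, and suppose first that $0$ is a pole with projection $v\otimes\varphi$. The choice $\psi=\varphi$ shows that $\gamma(B)\le0$. If $\langle\psi,T_tu\rangle$ decayed exponentially for some $\psi>0$, then (F1) would give $\langle\psi,v\rangle\langle\varphi,u\rangle=\lim_{\mu\downarrow0}\mu\langle\psi,\Res(\mu,B)u\rangle=0$. This is impossible by (F2).

Now let $B$ be self-adjoint. Then $\norm{T_t}=1$, so $\gamma(B)\le0$. Suppose that $\langle\psi,T_tu\rangle=O(e^{\lambda t})$ for some $\psi>0$, and put $g=\psi\wedge u>0$. For large $t$ we have $\norm{T_tg}^2=\langle g,T_{2t}g\rangle\le\langle\psi,T_{2t}u\rangle$, so $\norm{T_tg}=O(e^{\lambda t})$. Since $T_rg\gg_u0$ for some $r$, also $\norm{T_tf}=O(e^{\lambda t})$ for every $f\in E_u$. Thus the dense set $E_u$ lies in the spectral subspace of $B$ for $(-\infty,\lambda]$, and $\lambda\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general-u}]
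By the closed graph theorem, $S_{t_0}$ is bounded from $E$ to $E_u$. We first show that $\spb(A)$ equals the growth bound of $S$. In case (a), $S$ is eventually compact by (F3), so this follows from \cite[Corollary~IV.3.11]{EN00}. In case (b), it suffices by rescaling to show that $\spb(A)<0$ implies $\norm{S_t}\to0$. Lemma~\ref{lem:interval}(b) gives $S_tu\to0$, and Lemma~\ref{lem:interval}(a) gives $\norm{S_{t+t_0}}\le C'\norm{S_tu}$ for large $t$.

``(iii)$\Rightarrow$(ii)'' Let $\spb(A)<\lambda'<\lambda<\gamma(B)$. For large $t$ we have $|S_tf|\le Ce^{\lambda't}\norm fu$ by smoothing, and $T_t|f|\ge e^{\lambda t}u$ by Proposition~\ref{prop:gamma}(a).

``(ii)$\Rightarrow$(i)'' This is clear.

``(i)$\Rightarrow$(iii)'' In case (b), combine Theorem~\ref{thm:necessity} with Proposition~\ref{prop:gamma}(b). In case (a), suppose that $\spb(A)\ge\gamma(B)$. By eventual compactness, $A$ has an eigenvalue with real part $\spb(A)$ \cite[Corollary~V.3.2]{EN00}. Its eigenvectors lie in $S_{t_0}E\subseteq E_u$, which contradicts Lemma~\ref{lem:rigidity}(b).
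\end{proof}

\subsection{Uniform eventual domination}

Individual and uniform eventual domination differ in general \cite[Section~3]{AG22}. For eventual positivity the two notions differ even among self-adjoint semigroups \cite{Dob26}. The uniform counterpart of Theorem~\ref{thm:main} involves domination up to a multiple of a rank-one operator.

\begin{theorem}\label{thm:uniform}
Let the assumptions of Theorem~\ref{thm:main} hold with $\spb(B)=0$. Suppose that $0\le\varphi\in\ker B'$ satisfies $\langle\varphi,u\rangle=1$, and put $P=u\otimes\varphi$. Assume that there is $\eta>0$ with $T_t\ge\eta P$ for large $t$. Then the following assertions are equivalent:
\begin{enumerate}[\upshape (i)]
\item There is $t_1$ such that $|S_tf|\le T_t|f|$ for all $f\in E$ and $t\ge t_1$, i.e., $T$ \emph{uniformly eventually dominates} $S$.
\item For each $\delta<1$ there is $t_1$ such that $|S_tf|+\delta P|f|\le T_t|f|$ for all $f\in E$ and $t\ge t_1$.
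\item $S_t\to0$ strongly, and for each large $t$ there is $c_t\ge0$ such that $|S_tf|\le T_tf+c_tPf$ for all $f\ge0$.
\end{enumerate}
If $0$ is a pole of the resolvent of $B$, then the strong convergence in {\upshape (iii)} can be replaced with $\spb(A)<0$.
\end{theorem}

This contains the self-adjoint result \cite[Theorem~3.7]{GM21}. There one may take $u$ to be the normalised leading eigenvector, the bound $T_t\ge\eta P$ follows from \cite[Theorem~3.1]{DG18}, and the estimate in (iii) follows from smoothing and duality.

\begin{proof}
Clearly (ii) implies (i), and (i) implies (iii) by Theorem~\ref{thm:main}. The estimate in (iii) implies domination modulo $E_u$, so the last statement also follows from Theorem~\ref{thm:main}. Now assume (iii). Steps 5 and 6 of the proof of that theorem give $\norm{S_s}_u\to0$.

Let $\kappa(t),\ell(t)\in[0,\infty]$ be the least constants such that, for all $f\in E$,
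\[
|S_tf|\le T_t|f|+(\kappa(t)-1)P|f|\qquad\text{and}\qquad\langle\varphi,|S_tf|\rangle\le\ell(t)\langle\varphi,|f|\rangle .
\]
Then $\ell\le\kappa$. For large $t$ the operator $T_t+c_tP$ is positive, so (iii) extends to $|S_tf|\le(T_t+c_tP)|f|$ for all $f\in E$. Thus $\kappa(t)<\infty$.

We have $\eta\le1$. For large $t$ the operator $Q_t=T_t-\eta P$ is positive and satisfies $Q_tP=PQ_t=(1-\eta)P$ and $Q_tT_s=T_{t+s}-\eta P$. Moreover,
\begin{equation}\label{eq:Q}
|S_tf|\le Q_t|f|+\kappa(t)P|f| .
\end{equation}
For large $s$ and $t$ we obtain
\[
\kappa(t+s)\le(1-\eta)\kappa(s)+\kappa(t)\ell(s),\qquad
\ell(t+s)\le(1-\eta)\ell(s)+\kappa(t)\norm{S_s}_u .
\]
For the first inequality, apply \eqref{eq:Q} to $S_sf$ and insert the definitions of $\kappa(s)$ and $\ell(s)$. For the second one, truncate $S_tf=y+z$ at $Q_t|f|$. Then $\langle\varphi,|y|\rangle\le(1-\eta)\langle\varphi,|f|\rangle$ and $\norm z_u\le\kappa(t)\langle\varphi,|f|\rangle$, and it remains to apply $S_s$.

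The sets $\{t:\kappa(t)\le n\}$ are closed, so $\kappa$ is bounded on some interval of large times by Baire's theorem. The first inequality and $\ell\le\kappa$ then show that $\kappa$ and $\ell$ are locally bounded on a half-line. Two applications of \eqref{eq:recursion} give first $\ell(s)\to0$ and then $\kappa(s)\to0$. This is (ii).
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Non-local dispersal and transport}
Let $\mathbb T=\R/\mathbb Z$, $1\le p<\infty$ and $\beta\in\{0,1\}$. On $L^p(\mathbb T)$ consider
\[
Af=\beta f'-m_Af+\int_{\mathbb T}k_A(\cdot,y)f(y)\dx y,\qquad
Bf=\beta f'-m_Bf+\int_{\mathbb T}k_B(\cdot,y)f(y)\dx y .
\]
The domain is $L^p$ for $\beta=0$ and $W^{1,p}$ for $\beta=1$. All coefficients are real, bounded and measurable. We assume that $k_B$ is symmetric, that $k_B\ge\varepsilon>0$, and that $m_B=\int k_B(\cdot,y)\dx y$. There is no sign condition on $k_A$ or $m_A$. Both operators generate groups, so neither semigroup is smoothing.

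\begin{theorem}
Suppose that $A\ne UBU$ for every sign change $U$. Then individual and uniform eventual domination of $(e^{tA})_{t\ge0}$ by $(e^{tB})_{t\ge0}$ are equivalent. They hold if and only if $\spb(A)<0$ and
\begin{enumerate}[\upshape (a)]
\item for $\beta=0$: $m_A\ge m_B$ almost everywhere;
\item for $\beta=1$: $\int_{\mathbb T}m_A>\int_{\mathbb T}m_B$, or $m_A=m_B$ almost everywhere.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $u=\one$ and $Pf=(\int f)\one$. We have $B=B_0+\varepsilon(P-\id)$, where $B_0$ generates a positive semigroup which fixes $\one$ and preserves the integral. Hence $T_t=(1-e^{-\varepsilon t})P+e^{-\varepsilon t}e^{tB_0}$. So $T$ meets the assumptions of Theorems~\ref{thm:main} and~\ref{thm:uniform}, and $\spb(B)=0$ is a pole. For groups, eventual conjugacy would imply $A=UBU$.

By Duhamel's formula, $S_t$ differs from the weighted shift
\[
f\mapsto\exp\Big(-\int_0^tm_A(\cdot+\beta s)\dx s\Big)f(\cdot+\beta t)
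\]
by an operator which is bounded from $L^1$ to $L^\infty$, and likewise for $T_t$. Put $D_t(x)=\int_0^t(m_A-m_B)(x+\beta s)\dx s$. If (a) or (b) holds, then $D_t\ge0$ for large $t$, which gives the estimate in Theorem~\ref{thm:uniform}(iii).

If (a) fails, then $m_A-m_B\le-\delta$ on a set of positive measure for some $\delta>0$; choose $0\le f\in L^p$ essentially unbounded on this set. If (b) fails, then for arbitrarily large $t$ the continuous function $D_t$ is non-zero and has non-positive integral. It is thus negative on an interval; choose $0\le f\in L^p$ essentially unbounded on every interval. In both cases $(|S_tf|-T_tf)^+\notin L^\infty$ for arbitrarily large $t$. The assertion now follows from Theorems~\ref{thm:main} and~\ref{thm:uniform}.
\end{proof}

\subsection{Schr\"odinger operators without a ground state}\label{subsec:schroedinger}
Let $\alpha>2$ and let $V,W\in L^\infty(\R^d)$ be real. On $L^2(\R^d)$ consider the self-adjoint operators $A=\Delta-|x|^\alpha-W$ and $B=\Delta-V$. We assume nothing about the spectral type of $B$.

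\begin{theorem}
Individual and uniform eventual domination of $(e^{tA})_{t\ge0}$ by $(e^{tB})_{t\ge0}$ are both equivalent to $\spb(B)>\spb(A)$.
\end{theorem}

\begin{proof}
For $t>0$ the heat kernel of $\Delta-|x|^\alpha$ is at most $C_t\phi(x)\phi(y)$, where the ground state satisfies $\phi(x)\le C\exp(-c|x|^{1+\alpha/2})$; see \cite{DS84} and \cite[Section~4.5]{Dav89}. A bounded potential changes a heat kernel by a factor between two positive constants for each fixed $t$. With $u(x)=e^{-|x|^2}$ we thus have $0\le S_1\le C\,u\otimes u$. The Gaussian kernel gives $T_t\ge c_t\,u\otimes u$ for $t\ge1$, with $c_t>0$. It also shows that $T_tu\notin E_u$ for $t>0$, so the semigroups are not eventually conjugate.

By Theorem~\ref{thm:general-u}(a) and Proposition~\ref{prop:gamma}(b), individual eventual domination is equivalent to $\spb(B)>\spb(A)$. If $\spb(A)<\lambda<\spb(B)$, then Proposition~\ref{prop:gamma}(a) gives $T_{t+1}\ge c_1(T_tu)\otimes u\ge c_1e^{\lambda t}u\otimes u$ for large $t$. On the other hand, $S_{t+2}=S_1S_tS_1\le C^2\norm u^2e^{t\spb(A)}u\otimes u$. So the domination is uniform.
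\end{proof}

\end{document}
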